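\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Centralizers of $sl_{-1}(2)$]{The centralizers of the $sl_{-1}(2)$ algebra as quotients of Bannai-Ito algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centralizer of $sl_{-1}(2)$ on a tensor product of any number of irreducible modules is presented as an explicit quotient of the higher rank Bannai-Ito algebra. The factors are taken either all in the positive discrete series or all finite-dimensional. In both cases the Racah coefficients are Bannai-Ito polynomials. The presentation conjectured by Cramp\'e, Frappat and Vinet for three modules of spin $j$ is shown to hold if and only if $4j+1$ is prime or $j=2$. One more quadratic relation makes it valid for every $j$.
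\end{abstract}

\maketitle

\section*{Introduction}

The $sl_{-1}(2)$ algebra \cite{TVZ1} is the enveloping algebra of $\mathfrak{osp}(1|2)$ extended by its grade involution. Genest, Vinet and Zhedanov \cite{GVZ} solved its Racah problem for three modules of the positive discrete series. They found that the intermediate Casimir operators obey the Bannai-Ito relations \cite{TVZ2} and that the Racah coefficients are Bannai-Ito polynomials \cite{BI}. We here determine \emph{all} the relations between these operators, for any number of factors.

The construction of \cite{GVZ} was extended to $n$ factors by De Bie, Genest and Vinet \cite{DGV}, who obtained a Bannai-Ito algebra of rank $n-2$ and showed that it acts irreducibly on bases of Dunkl monogenics; see also \cite{DGVV,CVZ}. The associated overlap coefficients are multivariate Bannai-Ito polynomials \cite{DD}, and the finite-dimensional irreducible modules in rank one are classified in \cite{Huang}. These works do not describe the kernel of the action on a given tensor product.

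That question was taken up by Cramp\'e, Frappat and Vinet \cite{CFV}. They presented the centralizer of three modules of spin $1/2$ as a quotient of the Bannai-Ito algebra, conjectured a presentation for three modules of spin $j$, and asked about unequal spins and more than three factors. The $n$-fold problem is also posed in \cite{CPV}. For $sl_2$ and its quantum analogue, presentations are known for the centralizer in $U(sl_2)^{\otimes n}$ \cite{CGPV} and for three equal spins \cite{CPVZ}. To our knowledge, the conjecture and the questions of \cite{CFV} have remained open.

In this paper, we show that the centralizer of an $n$-fold product is the Bannai-Ito algebra divided by $n-2$ quadratic relations and by spectral relations read from the Clebsch-Gordan rule (Theorem \ref{T1}). This holds for the discrete series with arbitrary positive parameters and for arbitrary finite-dimensional irreducible modules. The formula of \cite{GVZ} for the Racah coefficients is recovered and carried over to the finite-dimensional modules (Theorem \ref{T2}). We then settle the conjecture of \cite{CFV}: it is true exactly when $4j+1$ is prime or $j=2$ (Theorem \ref{T3}). Several of our tools are borrowed. Relations taken from a Bratteli diagram come from \cite{CPV,CFV}, the idea of also fixing the Casimir element of the symmetry algebra is found in \cite{CGPV}, and the rank one ladder operators are standard \cite{TVZ2,DGV}. We use paths in the manner of \cite{OV}, together with Newman's confluence argument \cite{New}. The main new step is to show that the Bannai-Ito relations force neighbouring ladder operators to commute up to a scalar.

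The paper is organized as follows. Section 1 collects the facts needed on $sl_{-1}(2)$ and on the Bannai-Ito algebras and polynomials. In section 2, the $n$-fold Clebsch-Gordan problem is described by paths. In section 3, the quotient algebra is defined and its ladder operators are studied. In section 4, it is identified with the centralizer and the Racah coefficients are computed. Section 5 deals with three equal spins. We close with the cases that are left open.

\section{The $sl_{-1}(2)$ algebra, Bannai-Ito algebras and Bannai-Ito polynomials}

\subsection{Modules of $sl_{-1}(2)$}
All algebras are unital and defined over $\C$. The generators $J_0,J_\pm,R$ of $sl_{-1}(2)$ satisfy
\begin{equation}\label{def}
[J_0,J_\pm]=\pm J_\pm,\quad \{J_+,J_-\}=2J_0,\quad [J_0,R]=\{J_\pm,R\}=0,\quad R^2=1 .
\end{equation}
The element $\Gamma=(J_0-J_+J_--\hf)R$ is central; it is the negative of the Casimir operator of \cite{GVZ}. From \eqref{def} one gets
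\begin{equation}\label{square}
\Gamma^2-\tfrac14=J_0^2-\hf\{J_+^2,J_-^2\}+\hf[J_-,J_+].
\end{equation}
For $\epsilon=\pm1$, let $(\epsilon,\mu)$ be the irreducible module generated by a vector $\xi$ with $J_-\xi=0$, $J_0\xi=(\mu+\hf)\xi$ and $R\xi=\epsilon\xi$. On it, $\Gamma=\epsilon\mu$. We consider two families. In the \emph{discrete case}, $\mu>0$. In the \emph{finite case}, $\mu=-l-\hf$ with $l\in\mathbb N$; the module then has dimension $2l+1$ and spin $l/2$.

The coproduct sends $J_0$, $J_\pm$ and $R$ to $J_0\otimes1+1\otimes J_0$, $J_\pm\otimes R+1\otimes J_\pm$ and $R\otimes R$. The Clebsch-Gordan rule is
\begin{equation}\label{CG}
(\epsilon_1,\mu_1)\otimes(\epsilon_2,\mu_2)\cong\bigoplus_r\big((-1)^r\epsilon_1\epsilon_2,\ \mu_1+\mu_2+\hf+r\big),
\end{equation}
where $r\in\mathbb N$ in the discrete case \cite{TVZ1,GVZ} and $0\le r\le2\min(l_1,l_2)$ in the finite case \cite{SNR}.

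\subsection{Intermediate Casimir operators}
Write $[k]=\{1,\dots,k\}$. In the $n$-fold tensor power of $sl_{-1}(2)$, set $F^{(i)}_\pm=J^{(i)}_\pm R^{(i+1)}\cdots R^{(n)}$. For $A\subset[n]$, the elements
\[
J^A_0=\sum_{i\in A}J_0^{(i)},\qquad J^A_\pm=\sum_{i\in A}F^{(i)}_\pm,\qquad R^A=\prod_{i\in A}R^{(i)}
\]
satisfy \eqref{def}. Their Casimir operator $\Gamma_A$ commutes with the diagonal action, and $\Gamma_\emptyset=-\hf$. It is known \cite{DGV,DGVV,CVZ} that, for all $A,B\subset[n]$,
\begin{equation}\label{BI}
\{\Gamma_A,\Gamma_B\}=\Gamma_{A\triangle B}+2\Gamma_{A\cap B}\Gamma_{A\cup B}+2\Gamma_{A\setminus B}\Gamma_{B\setminus A},
\end{equation}
where $\triangle$ is the symmetric difference. When $A$ and $B$ are nested or disjoint, \eqref{BI} says that $\Gamma_A$ and $\Gamma_B$ commute. For pairwise disjoint $A,B,C$ one also has, as in \cite{GVZ},
\begin{equation}\label{Cas}
\Gamma_{A\cup B}^2+\Gamma_{B\cup C}^2+\Gamma_{A\cup C}^2=\Gamma_A^2+\Gamma_B^2+\Gamma_C^2+\Gamma_{A\cup B\cup C}^2-\tfrac14 .
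\end{equation}
Indeed, \eqref{square} is a quadratic form in $J_0^A$, $J^A_\pm$ and $(J_\pm^A)^2$, and these are additive in $A$.

The tensor power is presented by the $n$ sets $(J_0^{(i)},F^{(i)}_\pm,R^{(i)})$. Each set obeys \eqref{def}, the $F$'s of different sets anticommute, and all other pairs from different sets commute. This presentation is invariant under permutations of $[n]$, so the factors of a product of irreducible modules may be reordered if the $\Gamma_A$ are relabelled accordingly. It is also invariant under $R^{(i)}\mapsto-R^{(i)}$, which reverses $\epsilon_i$ and the sign of the $\Gamma_A$ with $i\in A$. We may therefore take all $\epsilon_i=1$.

\subsection{Bannai-Ito polynomials}
The monic Bannai-Ito polynomials \cite{BI,TVZ2} are defined by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rec}
xP_i(x)=P_{i+1}(x)+(\rho_1-A_i-C_i)P_i(x)+A_{i-1}C_iP_{i-1}(x).
\end{equation}
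We write their usual parameters as
\[
2\rho_1=\nu_2+\nu_3,\quad2\rho_2=\nu_1+\nu_4,\quad2r_1=\nu_3-\nu_2,\quad2r_2=\nu_4-\nu_1 .
\]
With $\eta_i=i+\nu_1+\nu_2$, $p_\pm=\nu_1\pm\nu_2$ and $q_\pm=\nu_3\pm\nu_4$, the coefficients are
\begin{align*}
A_i&=\frac{(\eta_{i+1}-p_-)(\eta_{i+1}+q_-)}{4\eta_{i+1}},& C_i&=-\frac{(\eta_i-p_+)(\eta_i-q_+)}{4\eta_i}&&(i\text{ even}),\\
A_i&=\frac{(\eta_{i+1}+p_+)(\eta_{i+1}+q_+)}{4\eta_{i+1}},& C_i&=-\frac{(\eta_i+p_-)(\eta_i-q_-)}{4\eta_i}&&(i\text{ odd}).
\end{align*}

\section{The Clebsch-Gordan problem and paths}

Let $n\ge2$ and $V=(1,\mu_1)\otimes\cdots\otimes(1,\mu_n)$. We assume either that all $\mu_i>0$, or that $\mu_i=-l_i-\hf$ with $l_i\ge1$ for all $i$. (A factor with $l_i=0$ is trivial and can be dropped.) Put
\[
m_k=\mu_1+\dots+\mu_k+\tfrac{k-1}2,\qquad\theta_k(a)=(-1)^a(m_k+a).
\]
By \eqref{CG}, the product of the first $k$ factors is a sum of modules $((-1)^a,m_k+a)$. We call $a$ the \emph{level} of such a summand; on it, $\Gamma_{[k]}=\theta_k(a)$.

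Fix $N\in\mathbb N$. A \emph{path} is a sequence of integers $s=(s_1,\dots,s_n)$ with $0=s_1\le s_2\le\dots\le s_n\le N$. In the finite case we require in addition that
\begin{equation}\label{path}
s_k\le s_{k-1}+2l_k,\qquad s_{k-1}+s_k\le2L_{k-1},\qquad\text{where }L_k=l_1+\dots+l_k .
\end{equation}
In that case, set $j_k=L_k-s_k$. Then $|\theta_k(s_k)|=j_k+\hf$, and the conditions linking $s_{k-1}$ and $s_k$ are the triangle inequalities $|j_{k-1}-l_k|\le j_k\le j_{k-1}+l_k$.

Let $\mathcal P_t$ be the set of paths with $s_n=t$, and let $M_t$ be the space of lowest weight vectors of level $t$ in $V$. By \eqref{CG}, $M_t$ has a basis indexed by $\mathcal P_t$, in which $\Gamma_{[k]}$ has the eigenvalues $\theta_k(s_k)$. The centralizer of $sl_{-1}(2)$ on the sum of the summands of $V$ of level at most $N$ is
\[
\Z_n=\bigoplus_{t\le N}\End(M_t).
\]
In the finite case, $N=L_n$ gives the centralizer on the whole of $V$. In the discrete case, the latter is the inverse limit of the $\Z_n$ over $N$.

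We need two properties of paths. The first is immediate from the formula for $\theta_k$.

\smallskip\noindent(P1) \emph{Let $k\ge2$ and let $a\ne b$ be values taken by $s_k$. Then $\theta_k(a)\ne\theta_k(b)$, and $\theta_k(a)+\theta_k(b)=\pm1$ if and only if $|a-b|=1$. Moreover, $\theta_k(s_k)=\pm\hf$ only in the finite case with $j_k=0$.}

\smallskip\noindent(P2) \emph{A nonempty $\mathcal P_t$ is closed under the coordinatewise minimum, and so has a least element $o$. Every other $s\in\mathcal P_t$ remains in $\mathcal P_t$ when a suitable coordinate is lowered by one.}

\smallskip
Closure under the minimum is clear from the inequalities. For the second claim, let $H=\{k:s_k>o_k\}$, which contains neither $1$ nor $n$. Lowering $s_k$ is forbidden only if $s_k=s_{k-1}$ or, in the finite case, $s_{k+1}=s_k+2l_{k+1}$. Let $k\in H$. In the first event $s_{k-1}>o_k\ge o_{k-1}$, so $k-1\in H$. In the second, $s_{k+1}>o_k+2l_{k+1}\ge o_{k+1}$, so $k+1\in H$. In the discrete case, the smallest $k\in H$ can thus be lowered. In the finite case, the two events give $j_{k-1}=j_k-l_k$ and $j_{k+1}=j_k-l_{k+1}$ respectively, so any $k\in H$ with $j_k$ minimal can be lowered.

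\section{The Racah problem and a quotient of the Bannai-Ito algebra}

\subsection{The algebra $\B_n$}
The Bannai-Ito algebra of rank $n-2$ has generators $\Gamma_A$, $A\subset[n]$, subject to \eqref{BI}, with $\Gamma_\emptyset=-\hf$ and $\Gamma_{\{i\}}=\mu_i$. Put $Y_k=\Gamma_{\{k,k+1\}}$. We define $\B_n$ as the quotient of this algebra by the following relations.
\begin{itemize}
\item[(R1)] For $2\le k\le n-1$, the relation \eqref{Cas} with $A=[k-1]$, $B=\{k\}$, $C=\{k+1\}$.
\item[(R2)] For $2\le k\le n$, $f(\Gamma_{[k-1]},\Gamma_{[k]})=0$ for each polynomial $f$ that vanishes on the finite set of points $(\theta_{k-1}(s_{k-1}),\theta_k(s_k))$, $s$ a path.
\item[(R3)] In the finite case only, for $2\le k\le n-1$,
\[
\prod_{r=0}^{2\min(l_k,l_{k+1})}\big(Y_k-(-1)^r(\mu_k+\mu_{k+1}+\hf+r)\big)=0 .
\]
\end{itemize}
These relations hold on each $M_t$ with $t\le N$, so there is a homomorphism $\pi:\B_n\to\Z_n$. From now on we compute in $\B_n$.

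The conditions defining a path involve only consecutive coordinates. Hence (R2) yields orthogonal idempotents $e_s$, indexed by the paths and polynomial in the $\Gamma_{[k]}$, such that
\[
\sum_se_s=1,\qquad\Gamma_{[k]}e_s=\theta_k(s_k)e_s .
\]
Each $\pi(e_s)$ is a projector of rank one, so $e_s\ne0$.

\subsection{Three disjoint sets}
For pairwise disjoint sets $(A,B,C)$ and $\sigma=\pm1$, write
\begin{gather*}
K=\Gamma_{A\cup B},\qquad Y=\Gamma_{B\cup C},\qquad Z=\Gamma_{A\cup C},\\
T_\sigma=Y+\sigma Z,\qquad p_\sigma=\Gamma_A+\sigma\Gamma_B,\qquad q_\sigma=\Gamma_C+\sigma\Gamma_{A\cup B\cup C}.
\end{gather*}
The elements $p_\sigma,q_\sigma$ commute with $K,Y,Z$. Adding two instances of \eqref{BI} gives
\begin{equation}\label{KT}
\{K-\tfrac\sigma2,T_\sigma\}=2p_\sigma q_\sigma .
\end{equation}
If \eqref{Cas} holds for $(A,B,C)$, the relation \eqref{BI} for $\{Y,Z\}$ gives
\begin{equation}\label{TT}
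T_\sigma^2=p_\sigma^2+q_\sigma^2-(K-\tfrac\sigma2)^2 .
\end{equation}
Suppose that $K=\sum_xxE_x$ with spectral idempotents $E_x$, and let $x\ne x'$. By \eqref{KT}, $E_{x'}T_\sigma E_x=0$ unless $x+x'=\sigma$. Therefore $E_{x'}YE_x$ and $E_{x'}ZE_x$ vanish unless $x+x'=\pm1$, and
\begin{equation}\label{off}
E_{x'}ZE_x=\sigma E_{x'}YE_x\qquad\text{if }x+x'=\sigma .
\end{equation}
For the diagonal parts, \eqref{KT} gives
\begin{equation}\label{diag}
E_xT_\sigma E_x=\frac{p_\sigma q_\sigma}{x-\sigma/2}E_x\qquad\text{if }x\ne\tfrac\sigma2 .
\end{equation}

\subsection{Moves}\label{moves}
Take $(A,B,C)=([k-1],\{k\},\{k+1\})$ with $2\le k\le n-1$, so that $Y=Y_k$. Both $Y$ and $Z$ commute with $\Gamma_{[i]}$ for $i\ne k$. By (P1), $e_{s'}Y_ke_s$ vanishes unless $s$ and $s'$ agree outside position $k$ and $|s_k-s'_k|\le1$. When $|s_k-s_k'|=1$, we call $Y_{s's}=e_{s'}Y_ke_s$ a \emph{move}. On $e_s$, the elements $p_\sigma,q_\sigma$ take the scalar values
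\[
p_\sigma=\theta_{k-1}(s_{k-1})+\sigma\mu_k,\qquad q_\sigma=\mu_{k+1}+\sigma\theta_{k+1}(s_{k+1}).
\]

We first show that moves are invertible. Let $x=\theta_k(s_k)$, $\sigma=x+\theta_k(s'_k)$ and $h=x-\sigma/2\ne0$. We have $e_{s'}T_\sigma e_s=2Y_{s's}$. Multiplying \eqref{TT} by $e_s$ on both sides and using \eqref{diag}, we get
\begin{equation}\label{phi}
Y_{ss'}Y_{s's}=\varphi\,e_s,\qquad\varphi=-\frac{(h^2-p_\sigma^2)(h^2-q_\sigma^2)}{4h^2}.
\end{equation}
Exchanging $s$ and $s'$ only changes the sign of $h$. The scalar $\varphi$ is nonzero:
\begin{itemize}
\item In the discrete case, $|h|=m_k+\hf+\min(s_k,s'_k)$, while $|p_\sigma|\le m_k-\hf+s_{k-1}<|h|$ and $|q_\sigma|\ge m_k+\hf+s_{k+1}>|h|$.
\item In the finite case, $j_k$ takes the values $|h|$ and $|h|-1$ on the two paths. The triangle inequalities give $|j_{k-1}-l_k|<|h|<j_{k-1}+l_k+1$, and $|p_\sigma|$ is one of these two bounds. The same argument with $j_{k+1},l_{k+1}$ applies to $q_\sigma$.
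\end{itemize}

Next we show that
\begin{equation}\label{scalar}
e_sY_ke_s\in\C e_s .
\end{equation}
If $x\ne\pm\hf$, this follows from \eqref{diag}, and the scalar is
\begin{equation}\label{b}
b(x)=\frac12\left(\frac{p_+q_+}{x-1/2}+\frac{p_-q_-}{x+1/2}\right).
\end{equation}
Suppose that $x=\sigma/2$. We are then in the finite case with $j_k=0$, so $j_{k-1}=l_k$ and $j_{k+1}=l_{k+1}$. The levels $s_{k-1},s_k,s_{k+1}$ have the same parity, and $(-1)^{s_k}=-\sigma$. It follows that $p_\sigma=q_\sigma=0$ on $e_s$. The element $z=T_\sigma e_s$ equals $e_sT_\sigma e_s$, and \eqref{TT} gives $z^2=0$. Since $e_sT_{-\sigma}e_s\in\C e_s$, it remains to prove that $z=0$.

Consider the $d$ paths that agree with $s$ outside position $k$; on them, $j_k=0,\dots,d-1$. The sum $e$ of their idempotents commutes with $Y_k$. By \eqref{phi}, the moves between them generate a system of $d\times d$ matrix units. If $z\neq0$, these units and $z$ generate the algebra of $d\times d$ matrices over $\C[\varepsilon]/(\varepsilon^2)$, with $z$ equal to $\varepsilon$ times the first diagonal unit. The element $eY_k$ lies in this algebra, and its trace is a complex number plus $\varepsilon/2$. But by (R3), $eY_k$ is a complex linear combination of idempotents of this algebra, and the trace of an idempotent matrix over a local ring is an integer. This contradiction proves \eqref{scalar}.

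\subsection{Squares}\label{squares}
Suppose that $s$ and $s'$ differ by one unit in each of two positions $k<k'$ and agree elsewhere. Suppose also that $s$, $s'$ and the two intermediate sequences lie in $\mathcal P_t$. We show that \emph{the two products of moves leading from $s$ to $s'$ are proportional}. Both are nonzero by \eqref{phi}.

If $k'\ge k+2$, the products are $e_{s'}Y_kY_{k'}e_s$ and $e_{s'}Y_{k'}Y_ke_s$. They are equal because $Y_k$ and $Y_{k'}$ commute.

Let $k'=k+1$. In this subsection the indices $1,2,3,4$ stand for the blocks $[k-1]$, $\{k\}$, $\{k+1\}$, $\{k+2\}$. The Casimir element of any union of blocks commutes with $\Gamma_{[i]}$ for $i\ne k,k+1$. We can thus fix the other coordinates, so that $\Gamma_1,\dots,\Gamma_4$ and $\Gamma_{1234}$ are scalars. We label the idempotents $e_{xy}$ by the eigenvalues $x$ of $\Gamma_{12}$ and $y$ of $\Gamma_{123}$. Write $e_s=e_{xy}$ and $e_{s'}=e_{x'y'}$, with $x+x'=\sigma$ and $y+y'=\tau$. Neither $x$ nor $x'$ equals $\pm\hf$, since $j_k=0$ would leave only one possible value for $j_{k+1}$.

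Set $\langle G\rangle=e_{x'y'}Ge_{xy}$. The two products in question are
\[
P=\langle\Gamma_{23}\Gamma_{34}\rangle,\qquad Q=\langle\Gamma_{34}\Gamma_{23}\rangle,
\]
and we shall compare them with $D=\langle\Gamma_{234}\rangle$. Applying \eqref{off} to the triples $(1,2,34)$ and $(2,13,4)$ gives $\langle\Gamma_{134}\rangle=\sigma D$ and $\langle\Gamma_{24}\rangle=\sigma\tau D$. The relation $\{\Gamma_{23},\Gamma_{34}\}=\Gamma_{24}+2\Gamma_3\Gamma_{234}+2\Gamma_2\Gamma_4$ then yields
\begin{equation}\label{sq0}
P+Q\in\C D .
\end{equation}

Let $p_\pm=\Gamma_1\pm\Gamma_2$. Apply \eqref{diag} to the triples $(1,2,34)$ and $(1,2,4)$, and \eqref{off} to $(12,3,4)$. For $\zeta\in\{x,x'\}$ this gives
\[
e_{\zeta y'}\Gamma_{234}e_{\zeta y}=f(\zeta)\,e_{\zeta y'}\Gamma_{34}e_{\zeta y},\qquad e_{\zeta y'}\Gamma_{24}e_{\zeta y}=\tau g(\zeta)\,e_{\zeta y'}\Gamma_{34}e_{\zeta y},
\]
where
\[
f(\zeta)=\frac12\left(\frac{p_+}{\zeta-1/2}+\frac{p_-}{\zeta+1/2}\right),\qquad g(\zeta)=\frac12\left(\frac{p_+}{\zeta-1/2}-\frac{p_-}{\zeta+1/2}\right).
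\]
Now take $G=\Gamma_{234}$ or $G=\Gamma_{24}$, and insert a sum of idempotents between the two factors in $\langle\Gamma_{23}G\rangle$ and in $\langle G\Gamma_{23}\rangle$. Each factor changes $s_k$ by at most one, so the intermediate eigenvalue of $\Gamma_{12}$ is $x$ or $x'$. The terms that contain a diagonal part of $\Gamma_{23}$ lie in $\C D$, by \eqref{scalar}. The relations
\[
[\Gamma_{23},\Gamma_{234}]=0,\qquad\{\Gamma_{23},\Gamma_{24}\}=\Gamma_{34}+2\Gamma_2\Gamma_{234}+2\Gamma_3\Gamma_4,
\]
together with $\langle\Gamma_{34}\rangle=0$, therefore give
\begin{equation}\label{sq1}
f(x)P-f(x')Q\in\C D,\qquad g(x)P+g(x')Q\in\C D .
\end{equation}

Write $x=\sigma/2+h$ and $x'=\sigma/2-h$, so that $h\ne0,\pm1$. Then
\[
f(x)+f(x')=\frac{\sigma p_{-\sigma}}{1-h^2}.
\]
If $p_{-\sigma}\ne0$, the first combination in \eqref{sq1} is independent of the one in \eqref{sq0}. If $p_{-\sigma}=0$, then $p_\sigma=2\sigma\mu_k\ne0$ and $g(x)=-g(x')=\sigma p_\sigma/2h\neq0$, so the second one is. In either event $P$ and $Q$ both lie in $\C D$, and they are proportional.

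\section{Centralizer and Racah coefficients}

\subsection{Generators}
We prove by induction on $n$ that $\B_n$ is generated by the $\Gamma_{[k]}$ and the $Y_k$ with $k\ge2$, and that $\pi$ is an isomorphism. For $n=2$, the algebra is spanned by the $e_s$ and both claims are clear.

Let $n\ge3$, and let $\B'\subset\B_n$ be the subalgebra generated by these elements. The relations of $\B_{n-1}$ are among those of $\B_n$, so there is a homomorphism $\B_{n-1}\to\B_n$. By induction its image lies in $\B'$. It remains to treat $G(A)=\Gamma_{A\cup\{n\}}$ for $A\subset[n-1]$.

Put $i=n-1$. The elements $G(\emptyset)$, $G(\{i\})=Y_i$ and $G([n-1])$ belong to $\B'$. So does $G([n-2])$, by \eqref{BI} applied to $\{\Gamma_{[n-1]},Y_i\}$. Let $A\subset[n-2]$ be nonempty and put $A'=A\cup\{i\}$. Applying \eqref{BI} to $\{\Gamma_{A'},Y_i\}$ and to $\{\Gamma_{[n-1]\setminus A},G([n-2])\}$, we find
\[
G(A)+2\mu_iG(A')\in\B',\qquad G(A')+2\mu_iG(A)\in\B'.
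\]
If $4\mu_i^2\ne1$, both $G(A)$ and $G(A')$ are in $\B'$. Otherwise we are in the discrete case with $\mu_i=\hf$, and we use
\[
\{\Gamma_{A'},G(A)+G(A')\}=2(\Gamma_A+\Gamma_{A'})G(A')+Y_i+\mu_n .
\]
By \eqref{CG} and a reordering of the factors, the eigenvalues of $\Gamma_A+\Gamma_{A'}$ in $\Z_{n-1}$ have the form $\pm\mu\pm(\mu+1+r)$ with $\mu>0$ and $r\ge0$. They are nonzero, so $\Gamma_A+\Gamma_{A'}$ is invertible in $\B_{n-1}\cong\Z_{n-1}$. Again $G(A')$ and $G(A)$ lie in $\B'$. Hence $\B'=\B_n$.

\subsection{Matrix units}
In view of \eqref{scalar}, $\B_n$ is generated by the $e_s$ and the moves. For $s\in\mathcal P_t$, property (P2) provides a sequence of lowering moves from $s$ to the least path $o$. Let $W_s\in e_o\B_ne_s$ be their product, with $W_o=e_o$.

Up to a nonzero scalar, $W_s$ does not depend on the sequence chosen. This follows by induction on $\sum_ks_k$. If two sequences start with the same move, the induction hypothesis applies at once. Otherwise they start by lowering different coordinates. The minimum $s'$ of the two resulting paths is then a path, by (P2). By the induction hypothesis both sequences may be continued through $s'$, and section \ref{squares} shows that the two products are proportional.

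By \eqref{phi}, there is $\overline W_s\in e_s\B_ne_o$ with $\overline W_sW_s=e_s$ and $W_s\overline W_s=e_o$. The elements $\overline W_{s'}W_s$, for $s,s'$ in the same $\mathcal P_t$, thus multiply as matrix units. If $Y_{s's}$ is a lowering move, then $W_{s'}Y_{s's}$ is a nonzero multiple of $W_s$, so $Y_{s's}$ is a nonzero multiple of $\overline W_{s'}W_s$. By \eqref{phi}, $Y_{ss'}$ is a multiple of $\overline W_sW_{s'}$. These matrix units therefore span $\B_n$, and $\B_n$ is a direct sum of matrix algebras of sizes $|\mathcal P_t|$. Since $\pi(e_s)\ne0$ for all $s$, the map $\pi$ is injective. As $\dim M_t=|\mathcal P_t|$, it is bijective. This completes the induction and proves the following.

\begin{theorem}\label{T1}
Let $n\ge2$ and $N\ge0$, and let $V$ be a product of $n$ modules $(1,\mu_i)$, either all with $\mu_i>0$ or all finite-dimensional and nontrivial. The centralizer of $sl_{-1}(2)$ on the part of $V$ of level at most $N$ is generated by the intermediate Casimir operators $\Gamma_A$. A complete set of relations is given by \eqref{BI}, the values $\Gamma_\emptyset=-\hf$ and $\Gamma_{\{i\}}=\mu_i$, and \textup{(R1)--(R3)}.
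\end{theorem}

\subsection{Racah coefficients}
Let $n=3$ and $d=\dim M_t>0$. Put $\mu_4=m_3+t$; in the finite case, write $\mu_4=-l_4-\hf$. Define
\begin{equation}\label{nu}
(\nu_1,\nu_2,\nu_3,\nu_4)=\begin{cases}(\mu_3,\mu_4,(-1)^t\mu_1,\mu_2)&\text{in the finite case if }l_1+l_2>l_3+l_4,\\(\mu_1,\mu_2,\mu_3,(-1)^t\mu_4)&\text{otherwise.}\end{cases}
\end{equation}
Order the eigenvalues of $\Gamma_{\{1,2\}}$ on $M_t$ by increasing level. By section \ref{moves}, the eigenvectors $\phi_0,\dots,\phi_{d-1}$ can be scaled so that
\[
\Gamma_{\{2,3\}}\phi_i=\phi_{i+1}+b_i\phi_i+\varphi_i\phi_{i-1},\qquad\phi_{-1}=\phi_d=0 .
\]
For $i\le d-2$, the coefficients are given by \eqref{b} and \eqref{phi}.

In the second case of \eqref{nu}, the levels start at $0$ and the eigenvalues are $x_i=(-1)^i(\eta_i+\hf)$, in the notation of section 1.3. In the first case they start at $t-2l_3$, and the eigenvalues are $(-1)^tx_i$. Now \eqref{b} and \eqref{phi} depend on $x$ and on the values $\lambda_1,\dots,\lambda_4$ of $\Gamma_{\{1\}},\Gamma_{\{2\}},\Gamma_{\{3\}},\Gamma_{[3]}$. They are unchanged when $x,\lambda_1,\lambda_4$ change sign together, and when $(\lambda_1,\lambda_2)$ is exchanged with $(\lambda_3,\lambda_4)$. In both cases we may therefore evaluate them at $x_i$, with $p_\pm=\nu_1\pm\nu_2$ and $q_\pm=\nu_3\pm\nu_4$. For $\sigma=(-1)^i$ this gives
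\begin{align*}
b_i&=\frac\sigma2\left(\frac{p_\sigma q_\sigma}{\eta_i}+\frac{p_{-\sigma}q_{-\sigma}}{\eta_{i+1}}\right)=2(\rho_1-A_i-C_i)+\frac12,\\
\varphi_i&=-\frac{(\eta_i^2-p_\sigma^2)(\eta_i^2-q_\sigma^2)}{4\eta_i^2}=4A_{i-1}C_i\qquad(i\ge1).
\end{align*}
No denominator vanishes, because $\eta_0,\dots,\eta_{d-1}$ are positive in the discrete case and negative in the finite case. Comparison with \eqref{rec} shows that $\phi_i=2^iP_i(\hf\Gamma_{\{2,3\}}-\frac14)\phi_0$ for $i\le d-1$. In particular $\phi_0$ is cyclic for $\Gamma_{\{2,3\}}$, which is diagonalizable by \eqref{CG}. We can thus write $\phi_0=\sum_y\psi_y$, where the $\psi_y$ form a basis with $\Gamma_{\{2,3\}}\psi_y=y\psi_y$.

\begin{theorem}\label{T2}
In both the discrete and the finite case, the two coupled bases of $M_t$ are related by
\[
\phi_i=2^i\sum_yP_i\big(\tfrac y2-\tfrac14\big)\psi_y,\qquad0\le i\le d-1,
\]
where the $P_i$ are the Bannai-Ito polynomials with parameters \eqref{nu}.
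\end{theorem}

In the discrete case this is the result of \cite{GVZ}, up to the normalization of the bases.

\section{The Racah problem for three equal spins}

\subsection{The conjectured presentation}
Let $2j$ be a positive integer, $u=4j+1$ and $V=(1,-u/2)^{\otimes3}$. Write $K_1,K_2,K_3$ for $\Gamma_{\{1,2\}},\Gamma_{\{2,3\}},\Gamma_{\{1,3\}}$. The relations \eqref{BI} reduce to
\begin{equation}\label{eq}
\{K_1,K_2\}=K_3+w,\qquad\{K_2,K_3\}=K_1+w,\qquad\{K_3,K_1\}=K_2+w,
\end{equation}
where $w=u(u/2-\Gamma_{[3]})$ is central. Each $K_a$ has the eigenvalues
\[
\vartheta_l=(-1)^{l+1}(l+\hf),\qquad0\le l\le u-1 .
\]
On the summands of $V$ of dimension $2m+1$, $0\le m\le6j$, one has $w=uv$. Here $v=2j+m+1$ if $2j+m$ is even, and $v=2j-m$ if it is odd. Thus $v$ runs once through the odd integers from $2-u$ to $2u-1$. On the corresponding space $M_t$, the eigenvalues of each $K_a$ are the $\vartheta_l$ with $|m-2j|\le l\le\min(4j,m+2j)$. We denote this set of integers $l$ by $S(u,v)=[\alpha,\beta]$. Explicitly,
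\begin{equation}\label{S}
(\alpha,\beta+1)=\begin{cases}(|v|,\,u)&\text{if }v<0,\\(v,\,u-v)&\text{if }0<v<u/2,\\(|u-v|,\,\min(u,v))&\text{if }v>u/2.\end{cases}
\end{equation}

Let $\I_j$ be the algebra generated by $K_1,K_2,K_3$ and a central element $w$, subject to \eqref{eq} and, for $a=1,2,3$, to
\begin{equation}\label{conj}
\prod_{l=0}^{u-1}(K_a-\vartheta_l)=0,\quad\prod_v(w-uv)=0,\quad\prod_v\prod_{l\in S(u,v)}(K_a-w-\vartheta_l+uv)=0 .
\end{equation}
The conjecture of \cite[section 4]{CFV} states that the natural map from $\I_j$ to the centralizer of $V$ is an isomorphism. It is written there in the variables $K_a+\hf$ and $w-1$.\footnote{The roots in the last relation are defined in \cite{CFV} by the edges of the Bratteli diagram, and we follow that definition. The closed list printed after the conjecture in the arXiv version carries the numerical coefficients of the case $j=1/2$.}

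Two of the $\vartheta_l$ differ by less than $2u$, so the numbers $\vartheta_l-uv$ are all distinct. Consequently $\I_j=\bigoplus_v\I(u,v)$, where $\I(u,v)$ is defined by \eqref{eq} with $w=uv$ and by
\[
\prod_{l\in S(u,v)}(K_a-\vartheta_l)=0,\qquad a=1,2,3.
\]
This algebra is finite-dimensional, being spanned by ordered monomials with bounded exponents.

The element $c=K_1^2+K_2^2+K_3^2+\frac14$ is central by \eqref{eq}, and (R1) reads
\begin{equation}\label{extra}
c=w+(u-w/u)^2 .
\end{equation}
The relations \eqref{conj} imply (R2) and (R3), with $N=6j$. Hence $\B_3$ maps onto the quotient of $\I_j$ by \eqref{extra}, which in turn maps to the centralizer. By Theorem \ref{T1}, both maps are isomorphisms. The conjecture therefore holds if and only if, for every $v$, the element $c$ of $\I(u,v)$ equals
\[
c_0=uv+(u-v)^2 .
\]

\subsection{Counterexamples}
Suppose that $u'v'=uv$ and $S(u',v')\subset S(u,v)$. The space $M_t$ labelled by $v'$ in $(1,-u'/2)^{\otimes3}$ is then a module over $\I(u,v)$, on which $c-c_0=u'^2+v'^2-u^2-v^2$.

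If $u$ is composite and is not the square of a prime, write $u=ab$ with $a>b\ge3$. Take $v=-1$ and $(u',v')=(a,-b)$. Then $[b,a-1]\subset[1,u-1]$ and $c-c_0=-(a^2-1)(b^2-1)\ne0$.

If $u=p^2$ with $p\ge5$, take $v=-3$ and $(u',v')=(3p,-p)$. Then $[p,3p-1]\subset[3,u-1]$ and $c-c_0=-(p^2-1)(p^2-9)\ne0$.

The conjecture thus fails for every composite $u\ne9$. The first instance, $j=7/2$, can also be checked by hand. The scalars $K_1=K_2=K_3=-5/2$ and $w=15$ satisfy \eqref{eq} and \eqref{conj}, since $\vartheta_2=-5/2$ and $S(15,1)=[1,13]$. They give $c=19$, whereas $c_0=211$.

\subsection{The remaining spins}
Assume now that $u$ is prime or $u=9$, and work in $\I(u,v)$. Let $E_l$ be the spectral idempotent of $K_1$ for $\vartheta_l$, with $E_l=0$ for $l\notin[\alpha,\beta]$. With $T_\sigma=K_2+\sigma K_3$, the relations \eqref{eq} give
\[
\{K_1-\hf,T_+\}=2w,\qquad\{K_1+\hf,T_-\}=0,\qquad T_\sigma^2=c+\sigma w-(K_1-\tfrac\sigma2)^2 .
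\]
For $l\ge1$, let $\sigma=\vartheta_{l-1}+\vartheta_l=(-1)^{l+1}$, and put $U_l=E_lT_\sigma E_{l-1}$ and $D_l=E_{l-1}T_\sigma E_l$. The computation that led to \eqref{phi} now gives
\begin{equation}\label{UD}
D_lU_l=(c-\gamma_l)E_{l-1},\qquad U_lD_l=(c-\gamma_l)E_l,
\end{equation}
where $\gamma_l=w+l^2$ for $l$ even and $\gamma_l=w+(l-w/l)^2$ for $l$ odd. All diagonal parts $E_lT_\pm E_l$ are scalar multiples of $E_l$, except $z=T_-E_0$, which satisfies $z^2=(c-w)E_0$. By \eqref{S}, $\gamma_\alpha=\gamma_{\beta+1}=c_0$.

We claim that
\begin{equation}\label{arith}
\begin{gathered}
\text{if }\max(1,\alpha)\le l<l'\le\beta+1\text{ and }\gamma_l=\gamma_{l'},\text{ then}\\
(l,l')=(\alpha,\beta+1)\quad\text{or}\quad(u,v,l,l')=(9,-1,3,6).
\end{gathered}
\end{equation}
The integers $l,l'$ cannot both be even. If both are odd, then $ll'=|w|$. If exactly one of them, say $a$, is odd, the other equals $|a-w/a|$, and $a$ divides $w$. In every case $l$ and $l'$ belong to $\{|a|,|b|,|a-b|\}$ for some factorization $uv=ab$ into odd integers. Note also that $l,l'\le u$.

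Suppose first that $u$ divides $a$ or $b$, as it must when $u$ is prime. We may take $a=ku$ and $b=v/k$ with $k>0$ odd. If $k\ge3$, then $|a|\ge3u$ and $|b|<2u/3$, so only one member of the triple is at most $u$; this is impossible. If $k=1$, the triple $\{u,|v|,|u-v|\}$ meets $[\alpha,\beta+1]$ only in its endpoints, by \eqref{S}.

Otherwise $u=9$, the number $3$ divides each of $a,b$ exactly once, and $3\nmid v$. Since $-7\le v\le17$, the integer $|v|$ is $1$ or a prime, and the triple is $\{3,3|v|,3|v-1|\}$. It contains two distinct members of $[1,9]$ only for $v=-1$. This proves \eqref{arith}.

By \eqref{UD} and descending induction on $l$, the product $\prod_{i=l+1}^{\beta+1}(c-\gamma_i)$ annihilates $E_l$. Hence $\prod_{i=\alpha+1}^{\beta+1}(c-\gamma_i)=0$. By \eqref{arith}, $c_0$ is a simple root of this polynomial. If $c\ne c_0$, the algebra $\I(u,v)$ therefore has a simple module $M$ on which $c$ is a scalar $\gamma\ne c_0$. We show that this is impossible.

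Let $\alpha_a$ and $\beta_a$ be the least and greatest $l$ for which $\vartheta_l$ is an eigenvalue of $K_a$ on $M$. The relations are symmetric in $K_1,K_2,K_3$, so \eqref{UD} applies to each $K_a$. It gives $\gamma=\gamma_{\beta_a+1}$, and also $\gamma=\gamma_{\alpha_a}$ if $\alpha_a\ge1$. By \eqref{arith}, only two possibilities remain.

In the first, $(u,v)=(9,-1)$ and $[\alpha_a,\beta_a]=[3,5]$ for all $a$. As $\gamma\ne\gamma_4,\gamma_5$, the relations \eqref{UD} show that the eigenvalues $\frac72,-\frac92,\frac{11}2$ of each $K_a$ all have the multiplicity $\kappa=\frac13\dim M$. Hence $\tr(K_2+K_3)=9\kappa$. But $E_lT_+E_l=wE_l/(\vartheta_l-\hf)$, so that
\[
\tr T_+=-9\kappa\left(\tfrac13-\tfrac15+\tfrac15\right)=-3\kappa,
\]
a contradiction.

In the second, $\alpha_a=0$ for all $a$. Then $\alpha=0$, so $v=u$ and $c_0=w$. By \eqref{arith}, the numbers $\gamma_1,\dots,\gamma_u$ are distinct. The three $\beta_a$ thus have a common value $\beta'$, and $\gamma\ne\gamma_l$ for $1\le l\le\beta'$. By \eqref{UD}, each of $\vartheta_0,\dots,\vartheta_{\beta'}$ is an eigenvalue of each $K_a$. Choose an eigenvector $\xi\in E_0M$ of $z$, with eigenvalue $\zeta$. The vectors $\xi,U_1\xi,\dots,U_{\beta'}\cdots U_1\xi$ span a submodule, so $\dim M=\beta'+1$. Consequently $K_2$ and $K_3$ have the same simple spectrum, and $\tr T_-=0$. The only diagonal part of $T_-$ is $z$, so $\zeta=0$. Then $\gamma=w+\zeta^2=c_0$, again a contradiction.

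We have thus established the following.

\begin{theorem}\label{T3}
The algebra $\I_j$ is isomorphic to the centralizer of three modules of spin $j$ if and only if $4j+1$ is prime or $j=2$. For every $j$, the natural map from $\I_j$ to the centralizer is onto, and its kernel is generated by $c-w-(u-w/u)^2$.
\end{theorem}

When the kernel is nonzero the two algebras have different finite dimensions, so they are not isomorphic by any other map either.

\section*{Conclusion: the remaining cases}

The Bannai-Ito relations, completed by (R1)--(R3), have been shown to give a full presentation of the symmetry algebra of the $n$-fold Racah problem. For three equal spins, whether the quadratic relation (R1) follows from the spectral relations is decided by the factorization of $4j+1$.

Two situations are not covered by Theorem \ref{T1}. The first is that of ordinary oscillators, $\mu_i=0$, treated for three factors in \cite[section 5]{GVZ}; section \ref{squares} uses $\mu_k\ne0$. The second is that of products mixing finite-dimensional and discrete series modules, which need not be completely reducible. We have also not determined which of the relations (R1) can be omitted when $n\ge4$.

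\end{document}
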